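\documentclass[12pt]{article}
\usepackage{theorem,amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem} \newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition} \newtheorem{Corollary}{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Definition}{Definition} \newtheorem{Example}{Example}
\newtheorem{Remark}{{\it Remark}}
\def\endproof{\hfill$\square$\vspace{4mm}}
\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\G{\Gamma} \def\f{\varphi}
\def\calA{{\mathcal A}} \def\calL{{\mathcal L}}
\def\fix{\mathrm{Fix}} \def\ind{\mathrm{ind}} \def\slope{\mathrm{slope}}
\def\R{{\mathbb R}} \def\Z{{\mathbb Z}}

\begin{document}

\title{A complete computation of the generalized Lefschetz number on punctured disks and other surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a formula for the generalized Lefschetz number in which every essential Reidemeister class occurs exactly once. It holds for every homeomorphism of a compact surface with boundary and negative Euler characteristic, and is read from a system of arcs and its image. For punctured disks, it settles the problem of distinguishing Reidemeister classes that was left open in Matsuoka's computation. Closed surfaces are reduced to this case. As a consequence, the essential classes, their indices and the Nielsen number can be found in time polynomial in the size of the induced free group automorphism, uniformly in the surface.
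\end{abstract}

\section{Introduction}

The fixed points of a self-map $f$ of a finite complex fall into classes, labelled by Reidemeister classes of the fundamental group. The generalized Lefschetz number $\calL(f)$ records the index of each class. It therefore contains both the Lefschetz number $L(f)$, which is the sum of its coefficients, and the Nielsen number $N(f)$, which counts its non-zero coefficients. We refer to \cite{jia} for the general theory.

A computation of $\calL(f)$ has two steps. The first is to find an element of the group ring that projects to $\calL(f)$. The Reidemeister trace formula \cite{hus} gives such an element, and on surfaces Fadell and Husseini \cite{fh} expressed it by the Fox calculus. The second step is to decide which of the terms are Reidemeister equivalent. Until this is done, one does not know which terms survive.

Matsuoka \cite[Theorem 1]{mat} carried out the first step for the orientation-preserving homeomorphisms of the $n$-punctured disk $D_n$ that preserve the outer boundary circle, in terms of the associated braid. He left the second step open, and he raised the case of homeomorphisms that move the outer circle, that is, of braids on the sphere. For a family of braids in which exponent sums rule out cancellation, he determined $N(f)$ up to an error of $2n-2$ \cite[Theorem 2]{mat}.

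In this paper we carry out both steps, by a different method, for every homeomorphism of a compact surface $M$ with boundary and $\chi(M)<0$ (Theorem 1). Nothing is assumed about orientations or about the Nielsen--Thurston type, so all braids on the disk and on the sphere are included. We cut $M$ into hexagons and form a finite graph whose edges are the points where a cutting arc meets its own image. Each component of the graph has a Reidemeister class and an index. We then join some of the components by at most $2|\chi(M)|$ explicitly defined links. The resulting clusters of non-zero index correspond bijectively to the essential fixed point classes. If the links are ignored, one still obtains $N(f)$ up to an error of $2n-2$ on $D_n$, now for every braid (Corollary 1).

Wagner \cite{wag} gave a direct rule for the second step for maps satisfying a small cancellation condition; as noted in \cite{mat}, it does not cover homeomorphisms. For homeomorphisms the second step was known to be decidable. Kelly \cite{kel} gave an algorithm for $N(f)$. One can also run the algorithm of Bestvina and Handel \cite{bh} and then use the description of the fixed point classes by Jiang and Guo \cite{jg}; Cotton-Clay \cite{cc} worked out the count on an invariant train track. A third way is the solution of the twisted conjugacy problem in free groups \cite{bmmv}. These methods first search for a good representative of the map, and we know of no polynomial bound for them. Among more recent results, Margalit, Strenner, Taylor and Yurtta\c{s} \cite{msty} find the foliations of a pseudo-Anosov class in quadratic time on a fixed surface, and Baroni \cite{bar} decides the Nielsen--Thurston type in polynomial time uniformly in the surface. Aougab, Futer and Taylor \cite{aft} estimate the logarithm of the number of fixed points of a pseudo-Anosov map, up to additive and multiplicative errors.

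Our formula involves no such search, and we give two applications of it. The first is the computation of $\calL(f)$ on closed surfaces (Theorem 2). The second is an algorithm that lists the essential classes with their indices, in time polynomial in the total length of the words describing the action on the free fundamental group (Theorem 3). The polynomial does not depend on the surface.

Several ideas in the proofs come from earlier work. The study of a fixed point class through the action of a lift on the circle at infinity is due to Nielsen; see \cite{ht,mil}. Directing the edges of a tree according to the displacement of a map, as we do in Section 5, is in the spirit of Goldstein and Turner \cite{gt}. The rectangles of Section 6 are those of the theory of veering triangulations \cite{gue,mt}. Crossings of their diagonals with the images of these diagonals are used to count fixed points in \cite{aft}, and slopes of non-crossing saddle connections are compared in \cite{msty}.

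Theorem 1 is stated in Section 3 and proved in Section 5, apart from one estimate (Proposition 1), which occupies Sections 6 and 7. The two applications are given in Sections 4 and 8.

\section{Generalized Lefschetz number}

It is convenient to describe Reidemeister classes by lifts. Let $f$ be a self-map of a connected finite complex $X$, and let $\pi$ be the group of deck transformations of the universal cover $\tilde X$. Fix a lift $\tilde f$, and define $f_\pi:\pi\to\pi$ by $\tilde f\g=f_\pi(\g)\tilde f$. The {\it Reidemeister class} of $w\in\pi$ is the set of elements $f_\pi(\g)w\g^{-1}$ with $\g\in\pi$.

Each lift of $f$ has the form $g=w^{-1}\tilde f$ for a unique $w$, and we write $[g]$ for the class of $w$. Thus $[g]=[g']$ if and only if $g'=\g g\g^{-1}$ for some $\g\in\pi$. The projection of $\fix(g)$ to $X$ is the {\it fixed point class} of $[g]$, and its fixed point index is denoted by $\ind[g]$. If $p$ is a point of this fixed point class, we also write $[p]=[g]$.

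\begin{Definition}
The generalized Lefschetz number of $f$ is the finite formal sum
\[\calL(f)=\sum_{[g]}\ind[g]\cdot[g].\]
A class is {\it essential} if its coefficient is non-zero.
\end{Definition}

This sum is invariant under homotopies of $f$ and homotopy equivalences of $X$, the classes being identified in the natural way. For a cellular map, the Reidemeister trace formula \cite{hus} reads
\begin{equation}\label{trace}
\calL(f)=\sum_{\sigma}(-1)^{\dim\sigma}\sum_g\langle g\tilde\sigma,\tilde\sigma\rangle\,[g].
\end{equation}
Here $\sigma$ runs over the cells of $X$, $\tilde\sigma$ is one lift of $\sigma$, $g$ runs over all lifts of $f$, and $\langle g\tilde\sigma,\tilde\sigma\rangle$ is the coefficient of $\tilde\sigma$ in the chain $g\tilde\sigma$.

\section{Computation on surfaces with boundary}

Let $M$ be a compact connected surface with non-empty boundary, and assume that $c=-\chi(M)$ is positive. Give $M$ a hyperbolic metric with geodesic boundary. Choose a system $\calA$ of $3c$ disjoint geodesic arcs that cuts $M$ into $2c$ hexagons. Parametrize each boundary circle by $\R/\Z$ so that the end points of $\calA$ lie in $(0,\frac14)$.

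Let $f:M\to M$ be a homeomorphism. After an isotopy we may assume, and always shall, that
\begin{enumerate}[(i)]
\item $f$ maps each boundary circle to a boundary circle by $u\mapsto\frac12+u$ or by $u\mapsto\frac12-u$, and
\item the arcs of $f(\calA)$ are geodesic.
\end{enumerate}
Then $\calA$ and $f(\calA)$ have no common end point and are transverse.

A lift of an arc of $\calA$ to the universal cover $\tilde M$ is called a {\it seam}, and a component of $\partial\tilde M$ is called a {\it boundary line}. The seams cut $\tilde M$ into closed convex hexagons, each with three seams and three {\it boundary sides}. The hexagons and the seams are the vertices and the edges of a trivalent tree $T$, on which $\pi$ acts freely. If $\a$ is a seam of a hexagon $t$, we say that a set lies {\it beyond} $\a$ if it is disjoint from $\a$ and lies on the side of $\a$ opposite to $t$.

In what follows $g$ denotes a lift of $f$. For a hexagon or a seam $\sigma$, we identify the pairs $(\sigma,g)$ and $(\g\sigma,\g g\g^{-1})$ for all $\g\in\pi$.

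\begin{Definition}
\begin{enumerate}[(i)]
\item The graph $\G(f)$ has as vertices the pairs $(t,g)$ such that $t$ is a hexagon meeting $gt$. Its edges are the pairs $(\a,g)$ such that $\a$ is a seam meeting $g\a$. The edge $(\a,g)$ joins $(t,g)$ to $(t',g)$, where $t$ and $t'$ are the hexagons adjacent to $\a$.
\item An {\it exit} of a vertex $(t,g)$ is a seam $\a$ of $t$ such that $g\a$ lies beyond $\a$.
\item The {\it index} of a union $C$ of components of $\G(f)$ is
\[\ind(C)=\sharp\{\text{vertices of }C\}-\sharp\{\text{edges of }C\}-\sharp\{\text{exits of vertices of }C\}.\]
\end{enumerate}
\end{Definition}

The graph is finite and can be seen in $M$. Its vertices are the components of $P\cap f(P)$, where $P$ runs over the components of $M-\calA$, and its edges are the points at which an arc of $\calA$ meets its own image. All vertices $(t,g)$ of one component have the same class $[g]$.

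Different components may also have the same class. To detect this, put
\[m=\begin{cases}9c+1&\text{if $M$ is orientable and $f$ preserves the orientation},\\ 72c+5&\text{otherwise}.\end{cases}\]
Mark one point on each boundary side, equivariantly under $\pi$, so that no iterate of $\tilde f$ carries a marked point to an end point of a seam. By (i), this excludes only finitely many points of $\partial M$. If $x,y,z$ are the marked points of a hexagon $t$, let $\mu_k(t,g)$ be the median in $T$ of the three hexagons containing $g^kx$, $g^ky$ and $g^kz$.

\begin{Definition}
A {\it link} goes from a vertex $(t,g)$ of $\G(f)$ to a vertex $(t',g)$ if
\[\mu_m(t,g)=\mu_{m+1}(t,g)=t'.\]
Adding the links to $\G(f)$ as new edges merges some components. The resulting unions of components of $\G(f)$ are called {\it clusters}. The common class $[g]$ of the vertices of a cluster $E$ is denoted by $[E]$.
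\end{Definition}

The links serve only to group the components, and are not counted in the index. There are at most $2c$ of them, because for each hexagon $t$ at most one lift satisfies $\mu_m(t,g)=\mu_{m+1}(t,g)$. Indeed, suppose that $g$ and $g_1$ both do. Write $g_1^m=\g g^m$ and $g_1^{m+1}=\g'g^{m+1}$ with $\g,\g'\in\pi$. Then $\g$ and $\g'$ agree on the hexagon $\mu_m(t,g)$. Hence $\g=\g'$, and so $g_1=g$.

We can now state the main theorem.

\begin{Theorem}
Let $f$ be a homeomorphism of a compact connected surface with non-empty boundary and negative Euler characteristic. Let $E_1,\ldots,E_s$ be the clusters of non-zero index. Then
\[\calL(f)=\sum_{j=1}^s\ind(E_j)\,[E_j],\]
and the Reidemeister classes $[E_1],\ldots,[E_s]$ are pairwise distinct. In particular, $N(f)=s$.
\end{Theorem}

For an orientation-preserving homeomorphism of $D_n$ we have $c=n-1$ and $m=9n-8$. If the outer circle is preserved, then $\tilde f$ can be chosen so that $f_\pi$ is the Artin action of the braid of $f$, and Theorem 1 gives the fully reduced form of the sum in \cite[Theorem 1]{mat}.

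\begin{Example}
Links are needed even in the isotopy class of the identity. Regard $D_3$ as a tetrahedron with small disks about its vertices $1,2,3,4$ removed, and let $\calA$ consist of the six edges. Let $f$ be obtained from the identity by half a revolution of each boundary circle, in the positive direction for the circles $1,2$ and in the negative direction for the circles $3,4$. Let $g$ be the lift that commutes with $\pi$.

A seam meets its image under $g$ exactly when its two ends are turned in the same direction, which happens over the edges $12$ and $34$. So two components of $\G(f)$ have class $[g]$. One has the vertices $123$ and $124$, and the other has the vertices $134$ and $234$. Each vertex has one exit, so each component has index $2-1-2=-1$. For $k\ge m$, the median $\mu_k(t,g)$ is the neighbour of $t$ across its exit. Hence there are $4=2c$ links, and they join the two components into a cluster of index $-2=\chi(D_3)$.
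\end{Example}

In the orientation-preserving case the links never cause cancellation. This gives the following statement, which is proved in Section 5.

\begin{Corollary}
Suppose that $M$ is oriented and that $f$ preserves the orientation. Then $\sum_{[g]}|\ind[g]|=\sum_C|\ind(C)|$, where $C$ runs over the components of $\G(f)$. If $\nu$ of these components have non-zero index, then
\[\nu-2c\le N(f)\le\nu.\]
\end{Corollary}

\begin{Remark}
The metric is not needed in a computation. By convexity, $t$ meets $gt$ if and only if $t$ belongs to the subtree of $T$ spanned by the hexagons containing the six corners of $gt$. A seam $\a$ of such a hexagon gives an edge if exactly one end point of $g\a$ lies beyond $\a$, and an exit if both do. So $\G(f)$ is determined by finitely many reduced words.
\end{Remark}

\section{Computation on closed surfaces}

In this section $M$ is a closed connected surface with $\chi(M)<0$. Let $f$ be a homeomorphism of $M$ with a fixed point $p$; every isotopy class contains such a map. After an isotopy fixing $p$, we can blow up $p$ to a boundary circle. This gives a homeomorphism $f_p$ of a surface $M_p$ to which Theorem 1 applies.

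Call a Reidemeister class of $f_p$ {\it peripheral} if its lifts preserve a boundary line, and let $\calL'(f_p)$ be the sum of the non-peripheral terms of $\calL(f_p)$. The collapsing map $M_p\to M$ induces a map $\iota$ on Reidemeister classes, which sends every peripheral class to $[p]$. The non-peripheral fixed point classes lie in the interior of $M_p$, where $f_p$ agrees with $f$. Hence
\begin{equation}\label{closed}
\calL(f)=i(p)\,[p]+\iota\,\calL'(f_p),
\end{equation}
where $i(p)$ is $L(f)$ minus the sum of the coefficients of $\calL'(f_p)$. These data depend only on the isotopy class of $f$ relative to $p$.

\begin{Theorem}
The integer $i(p)$ is the index of the class $[p]$. If $i(p)\ne0$, then $[p]$ and the images under $\iota$ of the essential non-peripheral classes of $f_p$ are pairwise distinct.
\end{Theorem}

So a single point with $i(p)\ne0$ gives a complete computation of $\calL(f)$. In Section 8 we show how to find such a point or to conclude that $\calL(f)=0$.

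We use the following results of Jiang and Guo \cite[Section 3]{jg}. Every homeomorphism of a compact surface of negative Euler characteristic is isotopic to a {\it standard} diffeomorphism. For such a map, an invariant system of circles cuts the surface into annuli, M\"obius bands, and {\it pieces} of negative Euler characteristic. The return map of an annulus or a M\"obius band is covered by an affine map of the strip $\R\times[-1,1]$. The return map of a piece is periodic or pseudo-Anosov, and is periodic on the boundary. (Pseudo-Anosov maps are smoothed near their singular points. This does not alter the fixed point set, and we disregard it.) A standard map has the following properties.
\begin{enumerate}[(a)]
\item Each non-empty fixed point class is a connected submanifold.
\item Each non-empty peripheral fixed point class meets the boundary.
\item A fixed point class containing a boundary circle of a piece has negative index.
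\end{enumerate}

{\it Proof of Theorem 2}.
Suppose first that $[p]$ is essential. A standard map $\f$ isotopic to $f$ then has a fixed point in the corresponding class. After conjugating $\f$ by a diffeomorphism isotopic to the identity, we may assume that this point is $p$ and that $f$ and $\f$ induce the same automorphism of $\pi_1(M,p)$. They are then isotopic relative to $p$ \cite{eps}, so we may take $f=\f$. By (a), each fixed point class not containing $p$ is a single fixed point class of $f_p$. Also by (a), every other point in the class of $p$ is joined to $p$ by an arc of fixed points, and so lies in a peripheral class of $f_p$. Both assertions follow in this case.

It remains to show that $i(p)\ne0$ forces $[p]$ to be essential. Take a standard map isotopic to $f_p$, and let $\psi$ be the map of $M$ obtained from it by collapsing the boundary to $p$. By (a) and (b), $i(p)$ is the index of the component $F$ of $\fix(\psi)$ containing $p$. If $\psi$ is standard, then $F$ is a whole class and we are done. Let $Y\subset M$ be the image of the piece containing $\partial M_p$.

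Suppose that this piece is pseudo-Anosov. If there are at least two prongs at $p$, then $\psi$ is standard. If there is one prong, then $F=\{p\}$, and the local model is the quotient of $(x,y)\mapsto(\lambda x,\pm\lambda^{-1}y)$ by $\pm1$. This has index $0$, contrary to the assumption.

Suppose that the piece is periodic. If $\chi(Y)<0$, then $\psi$ is standard. Otherwise $Y$ is an essential annulus or M\"obius band, and so is its union $A$ with the adjacent annuli and M\"obius bands. The lift of $\psi|_Y$ that fixes a lift of $p$ is conjugate to $(x,y)\mapsto(\epsilon x,\delta y)$ with $\epsilon,\delta=\pm1$. There are four cases.

If $(\epsilon,\delta)=(1,-1)$, then $F$ is the core circle and has index $0$, which is excluded.

If $(\epsilon,\delta)=(-1,1)$, then $\psi$ preserves each of the adjacent annuli and M\"obius bands and reverses its core. So $\psi|_A$ is an involution, and $\psi$ is standard.

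If $(\epsilon,\delta)=(-1,-1)$, then the corresponding lift of $\psi$ to the hyperbolic plane preserves the orientation and interchanges the two ends of the strip. It therefore has no fixed point at infinity, and $[p]$ has index $1$.

If $(\epsilon,\delta)=(1,1)$, then $F\supset Y$. If $F$ were contained in the interior of $A$, it would be an annulus or a M\"obius band bordered by twist annuli, and its index would be $0$. So $F$ contains a circle of $\partial A$. An isotopy supported in $A$ and fixed on $\partial A$ makes $\psi$ standard, and this circle stays in the class $[p]$. By (c), $[p]$ is essential.
\endproof

\section{Proof of Theorem 1}

We return to the setting of Section 3, and first prove the formula without distinguishing classes.

\begin{Lemma}
$\calL(f)=\sum_C\ind(C)\,[C]$, where $C$ runs over the components of $\G(f)$ and $[C]$ is the class of the vertices of $C$.
\end{Lemma}

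{\it Proof}.
Embed $T$ equivariantly in $\tilde M$, with the vertex $b_t$ inside the hexagon $t$, so that no point $\tilde f(b_t)$ lies on a seam. Let $g_T:T\to T$ send $t$ to the hexagon containing $g(b_t)$, and send edges to reduced paths. The maps $g_T$ are the lifts of a cellular self-map of $T/\pi$, which corresponds to $f$ under the homotopy equivalence $T/\pi\subset M$.

For a seam $\a$ of $t$, put $A(t,\a,g)=1$ if $g(b_t)$ lies beyond $\a$, and $A(t,\a,g)=0$ otherwise. The coefficient of $t$ in $g_T(t)$ is $1-\sum_\a A(t,\a,g)$. The coefficient of $\a$ in $g_T(\a)$ is $1-\sum_tA(t,\a,g)$, the sum being over the two hexagons adjacent to $\a$. Thus (\ref{trace}) becomes
\begin{equation}\label{flags}
\calL(f)=\sum_{(t,g)}\Bigl(1-\sum_\a A(t,\a,g)\Bigr)[g]-\sum_{(\a,g)}\Bigl(1-\sum_tA(t,\a,g)\Bigr)[g].
\end{equation}

Put $A'(t,\a,g)=1$ if $g\a$ lies beyond $\a$, and $A'(t,\a,g)=0$ otherwise. If $t\cap gt=\emptyset$, then all of $gt$ lies beyond one seam of $t$, so $A$ and $A'$ agree at $(t,g)$. Hence they differ on only finitely many $\pi$-orbits of triples. Each orbit occurs once in each of the two sums of (\ref{flags}), so we may replace $A$ by $A'$. After this replacement, the coefficient in the first sum is $1$ minus the number of exits if $(t,g)$ is a vertex of $\G(f)$, and is $0$ otherwise. The coefficient in the second sum is $1$ if $(\a,g)$ is an edge, and is $0$ otherwise.
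\endproof

For the rest of the section we fix a lift $g$. Adding the limit set to $\tilde M$ gives a closed disk, to which $g$ extends as a homeomorphism. Let $S$ be its boundary circle, which consists of the limit set and the boundary lines.

A seam $\a$ divides the disk into two closed halves. Suppose that $g\a$ is disjoint from $\a$, and let $H$ be the half containing $g\a$. Then $g$ maps exactly one of the two halves into $H-\a$. So every seam is of exactly one of three types:
\begin{enumerate}[(i)]
\item {\it crossing}, if $g\a$ meets $\a$;
\item {\it advancing}, if $gH\subset H-\a$ for one half $H$, in which case we direct the edge $\a$ of $T$ towards $H$;
\item {\it free}, if one half is disjoint from its image, in which case this half is also called free.
\end{enumerate}

Let $K$ be the set of hexagons that lie in no free half. The path in $T$ between two hexagons of $K$ contains no free seam. Since a half contained in a free half is free, both hexagons adjacent to a seam that is not free belong to $K$. A hexagon meeting its image belongs to $K$, and its exits are its advancing seams that are directed away from it.

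Put $h=g$ if $g$ preserves the orientation of $\tilde M$, and $h=g^2$ otherwise. Condition (i) of Section 3 gives the following property.
\begin{quote}
$(*)$ On each boundary line that it preserves, $h$ is a translation by an integer multiple of $\frac12$.
\end{quote}
In particular, a boundary line either is fixed pointwise by $h$ or contains no fixed point of $h$.

Let $\a$ be an advancing seam, directed towards $H$. The interval $H\cap S$ is mapped into its interior by $h$, and the complementary interval is mapped into its interior by $h^{-1}$. So both contain fixed points of $h$. The end points of $\a$ therefore lie in two different components $I$ and $J$ of $S-\fix(h)$, on which $h$ moves points in opposite directions. Let $F^+\subset H$ and $F^-$ be the two components of $S-(I\cup J)$. Each is a point or a closed interval, and $h$ moves the points of $I$ and $J$ towards $F^+$. The arc $g\a$ equals $h\a$ or lies between $\a$ and $h\a$, so it also joins $I$ to $J$. It follows that $g$ preserves $I\cup J$, $F^+$ and $F^-$.

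\begin{Definition}
The set $B$ of all seams joining $I$ to $J$ is the {\it band} of the advancing seam $\a$. A hexagon is {\it enclosed} by $B$ if it lies between two seams of $B$. A hexagon of $K$ that is enclosed by no band is {\it principal}.
\end{Definition}

Every seam of $B$ separates $F^-$ from $F^+$, and a seam separating two seams of $B$ belongs to $B$. So $B$ is a finite or infinite path in $T$, which we direct towards $F^+$. None of its seams is free, because $F^+$ and $F^-$ are invariant, and its advancing seams are all directed towards $F^+$. Different bands have no seam in common.

The boundary sides of a hexagon enclosed by $B$ lie in $I\cup J$. So if a seam of such a hexagon belongs to a band, that band is $B$. In particular, the hexagon at an end of a band cannot be enclosed by another band, and hence is principal. Moreover, a path in $T$ can leave the set of hexagons enclosed by $B$ only through a hexagon at an end of $B$.

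\begin{Lemma}
\begin{enumerate}[\rm(i)]
\item If $t$ is principal, then $(t,g)$ is a vertex of $\G(f)$.
\item Let $C$ be a component of class $[g]$ having no vertex $(t,g)$ with $t$ principal. Then $\ind(C)=0$.
\end{enumerate}
\end{Lemma}

{\it Proof}.
(i) Suppose that $t\in K$ and $t\cap gt=\emptyset$. Let $\a_1,\a_2,\a_3$ be the seams of $t$. Let $H_i^*$ be the half bounded by $\a_i$ that contains $t$, and let $H_i$ be the other half. We may assume that $gt\subset H_1-\a_1$. The connected set $H_1^*$ misses $gt$, so it lies in $g(H_j-\a_j)$ for some $j$. This means that $gH_j^*\subset H_1-\a_1$. If $j=1$, then $H_1^*$ is free, contrary to $t\in K$. So $j\ne1$ and $H_1\subset H_j^*-\a_j$. Hence $\a_j$ is advancing, and $\a_1$ separates $\a_j$ from $g\a_j$. Therefore $\a_1$ belongs to the band of $\a_j$, and $t$ is enclosed.

(ii) The component $C$ is the quotient of a subtree $\tilde C$ of $T$ by a subgroup $Z$ of $\pi$. Here $\tilde C$ is a maximal connected set of hexagons meeting their images under $g$, joined by crossing seams, and $Z$ consists of the elements that commute with $g$ and preserve $\tilde C$. Since $\tilde C$ has no principal hexagon, all its hexagons are enclosed by one band $B$. Every advancing seam of such a hexagon belongs to $B$. So the path from a hexagon of $\tilde C$ to $B$ consists of crossing seams, and $\tilde C$ meets $B$ in a non-empty subpath $B'$.

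The vertices of $B'$ are interior vertices of $B$, and $B'\ne B$ because $B$ contains an advancing seam. The advancing seams adjacent to $\tilde C$ are those that continue $B'$ at its ends, so there are one or two of them. They are permuted by $Z$. As $\pi$ is torsion-free and acts freely on the seams, $Z$ is trivial. Thus $C=\tilde C$ is a finite tree, and $B'$ has two ends. The two adjacent advancing seams point in the same direction along $B$, so exactly one of them is an exit. Hence $\ind(C)=1-1=0$.
\endproof

The next proposition is the reason for the value of $m$. It is proved in Section 7.

\begin{Proposition}
Let $M$ be oriented, and let $h$ be a lift of an orientation-preserving homeomorphism of $M$ that satisfies $(*)$. Let $I$ and $J$ be components of $S-\fix(h)$ with disjoint closures, on which $h$ moves points in opposite directions. Order $I$ so that $hx>x$. Suppose that $\a$ and $\b$ are seams joining $I$ to $J$, and that $x,x'\in I$ lie on boundary sides meeting $\a$ and $\b$ respectively. Then
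\[h^{9c+1}x>x'.\]
\end{Proposition}

\begin{Lemma}
Let $B$ be a finite band, going from the hexagon $t$ to the hexagon $t'$. Then $\mu_k(t,g)=t'$ for all $k\ge m$. In particular, there is a link from $(t,g)$ to $(t',g)$.
\end{Lemma}

{\it Proof}.
One boundary side of $t'$ lies in $I$ and one lies in $J$. If the third met $I$ or $J$, it would be contained in that interval by $(*)$, and a second seam of $t'$ would belong to $B$. So the third side lies in $F^+$. In the same way, the boundary sides of $t$ lie in $I$, $J$ and $F^-$. In particular, neither $F^+$ nor $F^-$ is a point, so $I$ and $J$ have disjoint closures.

Let $I_0\subset I$ be the smallest interval containing the boundary sides of $t$ and $t'$ that lie in $I$, and define $J_0\subset J$ likewise. Let $U^+$ be the union of the two components of $(I\cup J)-(I_0\cup J_0)$ adjacent to $F^+$, and put $U=U^+\cup I_0\cup J_0$. Put $m_0=9c+1$ if $M$ is orientable, and $m_0=18c+1$ if it is not. We apply Proposition 1 to both $I$ and $J$, on the orientation double cover in the second case. It gives
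\[h^jU\subset U^+\qquad\text{for all } j\ge m_0.\]
If $h=g$, then $g^kU\subset U^+$ for $k\ge m_0$. If $h=g^2$, the same holds for even $k\ge 2m_0$. For odd $k$, take an advancing seam of $B$, directed towards the half $H$. Then $gU^+\subset H\cap(I\cup J)\subset U$. Writing $g^k=h^jgh^{m_0}$, we get $g^kU\subset U^+$ for odd $k\ge4m_0+1$. Thus $g^kU\subset U^+$ for all $k\ge m$ in every case.

So $g^k$ sends the three marked points of $t$ to a point of $F^-$, a point of $U^+\cap I$ and a point of $U^+\cap J$. These lie beyond three different seams of $t'$, and hence $\mu_k(t,g)=t'$. Both $(t,g)$ and $(t',g)$ are vertices of $\G(f)$ by Lemma 2(i).
\endproof

We now finish the proof of Theorem 1. Consider the path in $T$ between two principal hexagons. It contains no free seam. If it contains a seam $\a$ of a band $B$, then it contains every other seam $\b$ of $B$, because neither end of the path lies between $\a$ and $\b$. So the path is a succession of crossing seams and entire finite bands. A crossing seam gives an edge of $\G(f)$, and a finite band gives a link by Lemma 3. Hence all vertices $(t,g)$ with $t$ principal lie in one cluster. By Lemma 2(ii), every other cluster of class $[g]$ has index $0$. So each class belongs to at most one cluster of non-zero index, and the theorem follows from Lemma 1.
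\endproof

{\it Proof of Corollary 1}.
If $g$ has no advancing seam, then there is at most one component of class $[g]$. Suppose that $g$ has an advancing seam. Then $g$ has fixed points on $S$, but none on $\partial\tilde M$. So each boundary side is moved in a definite direction along $S$, and a seam is advancing exactly when its ends are moved in opposite directions. Going round a hexagon, we see that it has either no advancing seam, or one directed inwards and one directed outwards. The tree $\tilde C$ over any component $C$ of class $[g]$ is adjacent to an advancing seam, since it is joined to one by a path without free seams. So $C$ has an exit, and $\ind(C)\le0$.

Thus components of the same class never have indices of opposite signs, which gives the equality. The inequalities follow from Theorem 1, since there are at most $2c$ links.
\endproof

The same analysis identifies the peripheral classes. This is used in Section 8.

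\begin{Lemma}
Let $E$ be a cluster of non-zero index. Then $[E]$ is peripheral if and only if $E$ has a vertex $(t,g)$ such that $g$ preserves a boundary line meeting $t$.
\end{Lemma}

{\it Proof}.
The condition is clearly sufficient. Conversely, let $[g]=[E]$ and let $g$ preserve a boundary line $\ell$. It is enough to find a principal hexagon meeting $\ell$. If $g$ reverses $\ell$, it fixes a point of $\ell$, and the hexagon containing this point is principal. Otherwise $g$ fixes both ends of $\ell$. The seams meeting $\ell$ separate these ends, so they are not free, and they form a line in $T$. Suppose that no hexagon on this line is principal. Then all of them are enclosed by one band $B$, and $\ell$ is one of the two intervals $I,J$ of $B$. So $B$ is this line, and it encloses every hexagon. By Lemma 2(ii), this contradicts $\ind(E)\ne0$.
\endproof

\section{Lifts of canonical homeomorphisms}

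Here we collect what is needed for Proposition 1. Let $M$ and $h$ be as in that proposition. By the Nielsen--Thurston classification \cite{flp,th}, there is a possibly empty system of disjoint simple closed geodesics, invariant up to isotopy, that cuts $M$ into pieces whose return maps are isotopic to periodic or pseudo-Anosov maps. By a {\it wall} we mean a lift of one of these geodesics or a boundary line. The walls divide $\tilde M$ into {\it chambers}. Through its action on the limit set, $h$ permutes the walls and the chambers.

Suppose that $h$ preserves a chamber $\tilde Y$, covering a piece $Y$. Then $-c\le\chi(Y)<0$. Let $\pi_Y\subset\pi$ be the stabilizer of $\tilde Y$, and let $\Lambda_Y\subset S$ be its limit set. The components of $S-\Lambda_Y$ are called {\it gaps}. They correspond to the walls bounding $\tilde Y$, and every boundary line of $\tilde M$ lies in a gap.

If $Y$ is periodic of order $q$, then $h^q$ agrees on $\Lambda_Y$ with an element of $\pi_Y$. The quotient of $Y$ is an orientable hyperbolic orbifold with boundary, so its Euler characteristic is at most $-\frac16$. Hence
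\begin{equation}\label{order}
q\le6c.
\end{equation}

If $Y$ is pseudo-Anosov, with dilatation $\lambda>1$, we regard its boundary circles as punctures and give it the singular Euclidean structure of the invariant foliations. By the Euler--Poincar\'e formula, there are at most $2c$ interior singularities, and at most $2c$ prongs at each puncture. The metric completion $\hat Y$ of the universal cover is a CAT(0) space. The added points are called {\it cusps} and are counted among the singular points. Collapsing the closure of each gap turns $S$ into a circle $S_Y$, and the collapsed gaps are identified with the cusps. On $S_Y$, the map $h$ agrees with an affine map $\hat h$ of $\hat Y$, which stretches horizontally by $\lambda$ and contracts vertically by $\lambda$. No saddle connection is horizontal or vertical.

The action on $S_Y$ is given by Nielsen's classical description (see \cite{ht,mil}), which we use in the following form.
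\begin{enumerate}[(N1)]
\item If $\hat h$ fixes no point of $\hat Y$, then it fixes at most two points of $S_Y$.
\item If $\hat h$ fixes $p\in\hat Y$, then the horizontal and vertical rays from $p$ divide $\hat Y$ into {\it quadrants}. The rays end at distinct points of $S_Y$, which are not cusps. If $\hat h$ also fixes a point of $S_Y-\{p\}$, then it preserves every quadrant, and its fixed points in $S_Y-\{p\}$ are exactly the ends of the rays. The horizontal ends are attracting and the vertical ends are repelling.
\end{enumerate}

In the next lemma, slopes are measured so as to be positive in the given quadrant.

\begin{Lemma}
Suppose that $\hat h$ fixes a singular point $p$ and preserves a quadrant $Q$ at $p$. Let $s$ and $s'$ be saddle connections going from $p$ into $Q$, with
\[\slope(s')\le\lambda^{-2(9c+1)}\,\slope(s).\]
Then for some $\g\in\pi_Y$, the segments $s$ and $\g s'$ cross transversally at a regular point.
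\end{Lemma}

{\it Proof}.
Enlarge a square in $Q$ with corner $p$ until it first meets another singular point. Since no saddle connection is horizontal or vertical, this point and $p$ are opposite corners of a rectangle $R$ that contains no other singular point. Let $e$ be the diagonal joining them. After replacing $R$ by its image under a power of $\hat h$, we have
\[\slope(e)\le\slope(s)<\lambda^2\,\slope(e).\]

The saddle connections $e,\hat he,\ldots,\hat h^{9c}e$ have different slopes, and hence different projections to $Y$. A family of saddle connections in $Y$ with disjoint interiors extends to a triangulation whose vertices are the singular points. The complement of these points has Euler characteristic at least $-3c$, so the triangulation has at most $9c$ edges. Therefore two of our $9c+1$ projections cross. This means that $e$ crosses $e'=\g\hat h^je$ at an interior point, for some $\g\in\pi_Y$ and some $j$ with $1\le j\le9c$.

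Develop $R$ and $R'=\g\hat h^jR$ into the plane from the crossing point, so that $R=[0,w]\times[0,v]$ and $R'=[x_1,x_2]\times[y_1,y_2]$. The slope of $e'$ is positive and smaller than that of $e$. So the singular corner $(x_1,y_1)$ lies above the line through $e$, and to the left of and below the crossing point. It cannot belong to $R$, and hence $x_1<0$. Then the singular point $(0,0)$ cannot belong to $R'$, and hence $y_1>0$. In the same way $x_2>w$ and $y_2<v$. Thus $R'$ passes across $R$ from left to right, and $R\cap R'$ contains no singular point.

Since $\slope(s)\ge\slope(e)$, the segment $s$ runs through $R$ from bottom to top. Since
\[\slope(s')<\lambda^{-18c}\,\slope(e)\le\slope(\hat h^je),\]
the segment $\g s'$ runs through $R'$ from one vertical side to the other. So the two segments meet in $R\cap R'$, and their slopes differ.
\endproof

\section{Proof of Proposition 1}

Let $r$ and $a$ be the end points of $I$, with $h$ moving points from $r$ towards $a$. By $(*)$, the end points of $I$ and $J$ lie in the limit set. They are four distinct fixed points of $h$.

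{\it Case 1: $r$ and $a$ are the ends of a wall $\omega$.}
Let $\g$ be the generator of the stabilizer of $\omega$ that translates towards $a$. It commutes with $h$, so it permutes the components of $S-\fix(h)$. It preserves $I$, and $\g J$ lies between $J$ and $a$. Let $u$ and $u'$ be the end points of $\a$ and $\b$ in $I$. The seams $\g\a$ and $\b$ are disjoint, so $u'<\g u$. No seam ends in the interior of a boundary side, and hence
\begin{equation}\label{one}
x'\le\g u.
\end{equation}
We also have
\begin{equation}\label{two}
h^2x\ge u.
\end{equation}
If $I$ is a boundary line, this follows from $(*)$, because a boundary side has parameter length at most $1$. Otherwise $h$ moves the whole boundary line containing $x$ and $u$ past itself.

Identify $I$ with $\R$ so that $\g$ is the translation by $1$. We claim that $h^qy=\g^ly$ for some $y\in I$ and some integers $l$ and $q$ with $1\le q\le6c$. If $I$ is a boundary line, take $q=2$. Otherwise $h$ preserves the chamber adjacent to $\omega$ on the side of $I$. If its piece is periodic, the claim follows from (\ref{order}), with $y$ in the limit set of the chamber. If the piece is pseudo-Anosov, consider the ends of the horizontal rays from the cusp of $\omega$. They form a sequence in $I$, indexed by $\Z$, which $\g$ shifts by the number $q\le2c$ of prongs and which $h$ shifts by some integer $l$. This proves the claim.

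We have $l\ge1$, since $hy>y$. So the translation number of $h$ on $I$ is at least $1/(6c)$. It follows that $h^{6c+1}u>\g u$, for otherwise the translation number would be at most $1/(6c+1)$. By (\ref{one}) and (\ref{two}), $h^{6c+3}x>x'$. This is enough, as $6c+3\le9c+1$.

{\it Case 2: $r$ and $a$ are not the ends of a wall.}
We first show that no wall has exactly one end in $I$. Suppose that $\omega$ does, and let $z$ be its other end. The walls $h^k\omega$, $k\in\Z$, are distinct. Since the walls are locally finite, the two ends of $h^k\omega$ approach each other as $|k|\to\infty$. So $h^kz$ tends to $a$ as $k\to\infty$, and to $r$ as $k\to-\infty$. Then $z$ lies in a second component of $S-\fix(h)$ with end points $r$ and $a$. This leaves only two fixed points, a contradiction.

Hence the geodesic from $r$ to $a$ lies in the interior of a chamber $\tilde Y$. This chamber is preserved by $h$, and $I$ meets $\Lambda_Y$. Moreover, $h$ fixes at least three points of $\Lambda_Y$. Indeed, a third fixed point on $S$ either lies in $\Lambda_Y$ or lies in an invariant gap, and the two ends of such a gap are fixed and are not the pair $r,a$. If $Y$ were periodic, a power of $h$ would therefore be the identity on $\Lambda_Y$. This is impossible, because $h$ has no periodic point in $I$. So $Y$ is pseudo-Anosov.

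Either $\hat h$ fixes a cusp, or the three fixed points remain distinct in $S_Y$. By (N1), $\hat h$ fixes a point $p\in\hat Y$ in both cases. The images of $r$ and $a$ in $S_Y$ are distinct fixed points, so (N2) applies in full. It shows that $I$ is mapped onto the interval at infinity of a quadrant $Q$, and that $a$ is the end of its horizontal ray.

The interval $J$ either lies in an invariant gap, which must be the gap of $p$, or corresponds to another quadrant $Q'$. In the latter case $Q'$ is not adjacent to $Q$, since $I$ and $J$ have disjoint closures. The direction of motion alternates from one quadrant to the next, and it is opposite on $I$ and $J$. So every way round $p$ from $Q$ to $Q'$ passes through at least two other quadrants. In either case $p$ is a singular point.

The end points of $\a$ determine two cusps $\hat x$ and $\hat y$. Here $\hat x$ is the image of $x$ and lies in $Q$, while $\hat y$ equals $p$ or lies in $Q'$. Quadrants are convex, so the geodesic from $p$ to $\hat x$ begins with a saddle connection $s$ going into $Q$. If $\hat y\ne p$, the geodesics from $p$ to $\hat x$ and to $\hat y$ make an angle greater than a straight angle at $p$. Hence the geodesic $[\hat y,\hat x]$ contains $s$. In the same way $\b$ gives a geodesic $[\hat y',\hat x']$, which contains the first saddle connection $s'$ of $[p,\hat x']$.

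Assume that $h^{9c+1}x\le x'$. Geodesics leaving $p$ in different directions do not meet again, so their ends on $S_Y$ come in the order of their directions. Therefore
\[\slope(s')\le\slope(\hat h^{9c+1}s)=\lambda^{-2(9c+1)}\,\slope(s).\]
By Lemma 5, the geodesics $[\hat y,\hat x]$ and $\g[\hat y',\hat x']$ cross transversally at a regular point for some $\g\in\pi_Y$. By convexity they have no other common point, so their end points are linked on $S_Y$. Then the end points of the seams $\a$ and $\g\b$ are linked on $S$. This is impossible, since two seams are disjoint or equal.
\endproof

\section{Bounds for the running time}

We describe a surface with boundary by the gluing pattern of its hexagons. A maximal tree in the graph $T/\pi$ determines a free basis of $\pi$. We describe $f$ by the reduced words for the images of this basis under $f_\pi$, and denote their total length by $W$. Note that $W\ge c+1$. For $D_n$ the standard generators form such a basis, so the input for a braid is its Artin automorphism. A homeomorphism of a closed surface is described by the data of $f_p$, for any one representative $f$ with a fixed point $p$.

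\begin{Theorem}
There is an algorithm which, given a homeomorphism $f$ of a compact connected surface of negative Euler characteristic, lists one representative of each essential Reidemeister class together with its index. Its running time is bounded by a polynomial in $W$ that does not depend on the surface.
\end{Theorem}

{\it Proof}.
Assume first that $M$ has boundary. Choose a boundary line $\ell_j$ over each boundary circle, meeting the fundamental domain given by the maximal tree, and let $\g_j\in\pi$ translate $\ell_j$ by $1$. By cyclic reduction we find $j'$, a sign, and a word $u_j$ of polynomial length such that $f_\pi(\g_j)=u_j\g_{j'}^{\pm1}u_j^{-1}$. Since an isotopy may rotate the boundary circles, we may assume that
\[\tilde f(\ell_j(s))=u_j\,\ell_{j'}\bigl(\tfrac12\pm s\bigr)\qquad(s\in\R).\]
Together with $f_\pi$, this determines $\tilde f$ on $\partial\tilde M$. We take the end points of $\calA$ and the marked points to be rational, with denominators of polynomial size.

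For each of the $2c$ hexagons $t$ of the fundamental domain, the corners of $\tilde ft$ span a subtree of $T$ of polynomial size. The vertices $(t,w^{-1}\tilde f)$ of $\G(f)$ correspond to the translates $wt$ in this subtree. By Remark 1, we obtain the vertices, the edges and the exits in polynomial time.

The links involve words of possibly exponential length, which we store as straight-line programs. For words given in this way, one can in polynomial time test equality, find longest common prefixes, and carry out free reduction; see \cite{loh} and \cite[Sections 2 and 3]{sch}. Let $(t,g)$ be a vertex, and put $\psi(\g)=g\g g^{-1}$. Let $x_0$ be a marked point of $t$, and write $gx_{i-1}=v_ix_i$, with $v_i\in\pi$ and $x_i$ in the fundamental domain. The words $v_i$ have polynomial length, and
\[g^kx_0=\psi^{k-1}(v_1)\cdots\psi(v_{k-1})\,v_k\,x_k.\]
Introduce one variable for the image of each generator, and of its inverse, under each of $\psi,\ldots,\psi^{m}$. Since $m\le72c+5$, this gives programs of polynomial size for the paths in $T$ from a base vertex to the hexagons containing $g^mx_0$ and $g^{m+1}x_0$.

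The median of the end points of three reduced paths is given by the longest of their three pairwise common prefixes. So we can compute $\mu_m(t,g)$ and $\mu_{m+1}(t,g)$ and compare them. Suppose that both equal $\g t_1$, with $t_1$ in the fundamental domain, and let $g=w^{-1}\tilde f$. Then the link goes to the vertex $(t_1,w_1^{-1}\tilde f)$ with $w_1=f_\pi(\g)^{-1}w\g$, if there is such a vertex. This is one more equality test for each vertex. Hence the clusters are found in polynomial time, and Theorem 1 gives the required list.

Now let $M$ be closed. We construct $\G(f_p)$ as above, and take for $f$ the map obtained from $f_p$ by collapsing the boundary. By (\ref{closed}) and Lemma 1, every essential class of $f$ is $[p]$, or is $\iota[g]$ for some vertex $(t,g)$. For each vertex, choose a point in the interior of $t\cap gt$, and let $q$ be its projection. The points $q$ and $f^{-1}(q)$ lie in the same open hexagon. Precompose $f$ with a homeomorphism that is supported in this hexagon and carries $q$ to $f^{-1}(q)$. The resulting map $f'$ is isotopic to $f$, agrees with $f$ on $\calA$, and fixes $q$, and we have $[q]=\iota[g]$.

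The data of $f'_q$ can be found in polynomial time. Indeed, $\calA$ becomes a triangulation of $M$ with the single vertex $p$. Its edges not crossed by the maximal tree form a spine of $M-\{q\}$, and splitting the vertex of this spine gives a trivalent spine, and so a decomposition of $M_q$ into hexagons. The arcs of $\calA\cup f(\calA)$ divide $M$ into polynomially many cells, whose arrangement is determined by the cyclic order on $S$ of the end points of the lifted arcs. The point $q$ lies in a known cell. The images of the edges of the spine are read from this arrangement by pushing them away from $q$.

Thus we can compute $\calL(f_p)$ and all the $\calL(f'_q)$. Lemma 4 identifies their peripheral terms, and $L(f)$ is computed from the action on homology. This gives $i(p)$ and all the $i(q)$. If all these integers vanish, then $\calL(f)=0$ by Theorem 2. Otherwise we choose a point for which the integer is non-zero. By Theorem 2, formula (\ref{closed}) for that point is the required list.
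\endproof

\begin{Remark}
The size $W$ can be exponential in the length of a braid word. The same is true of the output, as the powers of any pseudo-Anosov braid show, so the list cannot be produced in time polynomial in that length. We do not know whether the single integer $N(f)$ can be computed in time polynomial in both the length of the braid word and the number of strings.
\end{Remark}

\end{document}
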